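# Symmetry-resolved entanglement beyond typical charges in a long-range free-fermion chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetry-resolved Rényi entropies of $L$ contiguous sites of the gapped Su-Schrieffer-Heeger chain with hoppings decaying as a power $\nu$ of the distance. Previous results cover $\nu<1$ and charges close to the mean. We treat every $\nu>0$ and let the excess charge $k$ grow with $L$. We prove that equipartition then fails at leading order. For $\nu<1$, the coefficient of $\log L$ is an explicit function of $k/\log L$. For $\nu=1$, the entropy is initially linear in $k$. For $\nu>1$, where the total entropy obeys an area law, the Rényi entropy of index $n$ grows as $\frac{n+1}{6n}\pi\sqrt{k/(\nu-1)}$. In all three cases it reaches $\frac{n+1}{6n}\log L$, the value for a critical chain with unit central charge. We also prove the known expansion near the mean for all real $n>0$, and determine its range of validity and the sign of its charge-dependent term.

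## 1 Introduction

The growth of entanglement with the length $L$ of an interval distinguishes the ground states of quantum chains. With short-range couplings, a gap keeps the entropy bounded [1], while at a conformal critical point the Rényi entropy of index $n$ grows as $c\frac{n+1}{6n}\log L$ [2]. Slowly decaying couplings can produce logarithmic growth even in a gapped chain [3, 4].

When a charge is conserved, the same question can be asked in each charge sector [5, 6]. In critical chains, the sectors close to the mean charge share the same leading entropy. This equipartition is broken at order $(\log L)^{-2}$ for free fermions [7, 8, 9]. It holds exactly for a half line of the gapped XXZ chain [10].

Ares, Murciano and Calabrese [11] took up the problem in a Su-Schrieffer-Heeger (SSH) chain with hoppings decaying as a power $\nu$. For $\nu<1$, they derived a correction to equipartition proportional to $k^2/\log L$, where $k$ is the deviation from the mean charge. For faster decay, they found that the charged moments behave as in a short-range gapped chain. A similar correction was later obtained for interface defects [12]. The block Toeplitz asymptotics used in Ref. [11] have since been proved for piecewise $C^{1+\epsilon}$ symbols [13], and the leading term of the total entropy is known for discontinuous matrix symbols in the continuum [14]. None of these results controls the entanglement spectrum at energies that grow with $L$, which govern the sectors far from the mean.

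The goal of this work is to obtain the entropy $S_k^{(n)}$ of those sectors. With $\Lambda=\log L$, we prove the following asymptotics.

| Decay | Charge | $S_k^{(n)}$ at leading order |
|---|---|---|
| $\nu\le1$ | $k/\Lambda\to\kappa>0$ | $\Sigma_n(\kappa)\Lambda$, Eq. (20) |
| $\nu\le1$ | $\Lambda\ll k\ll\Lambda^2/\log\Lambda$ | $\frac{n+1}{6n}\Lambda$ |
| $\nu=1$ | $1\ll k\ll\Lambda$ | $\frac{2n}{n-1}\log\left(n\sin\frac{\pi}{2n}\right)k$ |
| $\nu>1$ | $1\ll k\le(\nu-1)\Lambda^2/\pi^2$ | $\frac{n+1}{6n}\pi\sqrt{k/(\nu-1)}$ |

The third line holds for $n>1/2$ and the others for all $n>0$, including the von Neumann case $n=1$. In particular, the resolved entropies detect the long-range hoppings at every finite $\nu$.

The key observation is that the ground state correlations are moments of positive weights. This reduces the problem to positive Hankel operators, and no Fisher-Hartwig formula is needed. For semi-infinite Hankel matrices of the relevant types, the leading eigenvalue asymptotics are due to Widom [15] and to Pushnitski and Yafaev [16]. Here we need the number of levels in a bounded energy window, uniformly in $L$, and we derive the estimates that give it.

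The paper is organised as follows. Section 2 collects the definitions and reviews the result of Ref. [11]. In Section 3, we introduce the chain and describe its entanglement spectrum. The symmetry-resolved entropies are derived in Section 4, and we conclude in Section 5. Three appendices contain the proofs of the spectral estimates.

## 2 Entanglement resolution: tools and known results

### 2.1 Basic definitions

Let $A$ be an interval of $L=2N$ sites. Its reduced density matrix decomposes as $\rho_A=\bigoplus_q p_q\rho_{A,q}$, where $q$ is the eigenvalue of the particle number $Q_A$. We write $q=N+k$ and denote by $\Pi_q$ the projector onto this sector. The symmetry-resolved entropies are

$$S_k^{(n)}=\frac{1}{1-n}\log\frac{\mathcal Z_k^{(n)}}{(\mathcal Z_k^{(1)})^n},\qquad \mathcal Z_k^{(n)}=\mathrm{Tr}(\Pi_q\rho_A^n).\tag{1}$$

The total Rényi entropy is denoted by $S_A^{(n)}$. Formulas at $n=1$ are understood as limits.

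For free fermions, $\rho_A$ is a Gibbs state of independent modes [17]. Their energies $E$ are fixed by the eigenvalues $-\tanh(E/2)$ of the matrix $(V_A)_{ij}=2\langle c_i^\dagger c_j\rangle-\delta_{ij}$, $i,j\in A$. In our chain they come in pairs $\pm\varepsilon_j$, with $0\le\varepsilon_1\le\dots\le\varepsilon_N$. The charged moments are therefore

$$\mathrm{Tr}(\rho_A^ne^{i\alpha Q_A})=e^{i\alpha N+F_L(n,i\alpha)-nF_L(1,0)},\qquad F_L(n,h)=\sum_{j,\pm}\log(1+e^{\pm h-n\varepsilon_j}).\tag{2}$$

Since $S_{-k}^{(n)}=S_k^{(n)}$, we take $k\ge0$. Our central object is the counting function

$$\mathcal N_L(\varepsilon)=\#\{j:\varepsilon_j<\varepsilon\},$$

which we extend to negative $\varepsilon$ as an odd function.

All limits are taken as $L\to\infty$. We write $a\sim b$ if $a/b\to1$ and $a\ll b$ if $a/b\to0$. The positive constants $c$, $C$ and $C_\eta$ never depend on $L$, $k$ or $\varepsilon$. We also set $y_+=\max(y,0)$, $\mathrm{arccosh}_+y=\mathrm{arccosh}\max(y,1)$ and $\gamma=(\nu-1)_+$.

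### 2.2 Review of the expansion around the mean charge

For the chain of Section 3 with $\nu<1$, Ref. [11] expands the logarithm of the charged moments to second order in $\alpha$. If that term is $-v_n\Lambda\alpha^2/2$, the Fourier transform is Gaussian and gives

$$S_k^{(n)}\simeq S_A^{(n)}-\frac12\log\Lambda+\Upsilon_n'+\Upsilon_n\frac{k^2}{\Lambda},\tag{3}$$

where

$$\Upsilon_n=\frac{1}{2(n-1)}\left(\frac1{v_n}-\frac n{v_1}\right),\qquad \Upsilon_n'=\frac{n\log(2\pi v_1)-\log(2\pi v_n)}{2(1-n)}.\tag{4}$$

In the notation of that work, $v_n=2|\Delta_n^{(2)}|$. We will recover Eq. (3) in Section 4.4.

## 3 Su-Schrieffer-Heeger model with long-range hoppings

We consider the ground state, in the thermodynamic limit, of

$$H=-\sum_j\sum_{l=1,3,5,\dots}\frac{1+(-1)^j\delta}{2(l+1)^\nu}\,c_j^\dagger c_{j+l}+\mathrm{h.c.},\tag{5}$$

with $\nu>0$ and $0<|\delta|\le1$. The excluded cases $\nu=0$ and $\delta=0$ have the entanglement spectrum of the tight-binding chain. With a two-site unit cell, the Fourier transform gives

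$$V_A\cong\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix},\qquad T=(g_{i-j})_{i,j=0}^{N-1}.$$

Here $g_j$ are the Fourier coefficients of $g=f/|f|$ on the unit circle, and

$$f(z)=(1+\delta)\,z\,\mathrm{Li}_\nu(1/z)+(1-\delta)\,\mathrm{Li}_\nu(z).$$

A translation by one site reverses the sign of $\delta$. The matrices $V_A$ for $\pm\delta$ thus share a principal submatrix of size $L-1$, and by interlacing their counting functions differ by at most one. In estimating $\mathcal N_L$, we may therefore assume $\delta<0$.

### 3.1 Correlations as moments of positive weights

With $\beta=(1+\delta)/(1-\delta)\in[0,1)$, we have

$$g(z)^2=\frac{f(z)}{f(1/z)}=z\,\frac{r(z)+\beta}{1+\beta r(z)},\qquad r(z)=\frac{\mathrm{Li}_\nu(z)}{z\,\mathrm{Li}_\nu(1/z)}.\tag{6}$$

The function $r$ is the ratio of the two integrals

$$\frac{\mathrm{Li}_\nu(z)}z=\int_0^1\frac{d\omega(t)}{1-tz},\qquad \mathrm{Li}_\nu(1/z)=\int_0^1\frac{d\omega(t)}{z-t},\qquad d\omega=\frac{\log^{\nu-1}(1/t)}{\Gamma(\nu)}dt.$$

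For $\mathrm{Im}\,z>0$, their imaginary parts have opposite signs, so $r\notin[0,\infty)$. After multiplication by $1-z$, both have negative imaginary part, so $r\notin(-\infty,0]$. Hence $\mathrm{Im}\,r$ has a constant sign. It is positive because

$$\mathrm{Im}\,\mathrm{Li}_\nu\big(1/(t+i0)\big)=-\pi\,\frac{\log^{\nu-1}(1/t)}{\Gamma(\nu)},\qquad 0<t<1.\tag{7}$$

Both factors of $g^2$ in Eq. (6) therefore lie in the upper half plane. Up to an irrelevant overall sign, $g$ maps the upper half plane into itself.

Let us examine its boundary values. On $(-1,0)$, the function $r$ increases from $-1$ to $0$, so $r(t_0)=-\beta$ at a single point $t_0\in(-1,0]$. It follows that $g$ is real on $[-1,t_0)$. Since $g(1/z)=1/g(z)$, the weights

$$w_-(t)=\mathrm{Im}\,g(t+i0),\qquad w_+(t)=\mathrm{Im}\,g(1/t+i0)=\frac{w_-(t)}{|g(t+i0)|^2}$$

are positive and continuous on $(t_0,1)\setminus\{0\}$. Near $t_0$ and $0$, they behave as the distance to the power $\pm1/2$, up to powers of its logarithm. This follows from Eqs. (6) and (7) and from $\mathrm{Li}_\nu(1/z)\sim-\log^\nu(1/|z|)/\Gamma(\nu+1)$ as $z\to0$.

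Such singularities, and their images under $z\to1/z$, produce no atom or linear term in the Herglotz representation of $g$. There is no atom at $z=1$ either, since $|g|=1$ on the circle. Thus

$$g(z)=\mathrm{const}+\frac1\pi\int_{\mathbb R}\left(\frac1{t-z}-\frac t{1+t^2}\right)\mathrm{Im}\,g(t+i0)\,dt,$$

and the Fourier coefficients are

$$g_{\pm j}=\pm\frac1\pi\int_{t_0}^1t^{j-1}w_\pm(t)\,dt,\qquad j\ge1.\tag{8}$$

Finally, we let $u=1-t\to0^+$. For $\nu<1$, the expansion $\mathrm{Li}_\nu(z)\sim\Gamma(1-\nu)(-\log z)^{\nu-1}$ gives $r\to e^{i\pi(1-\nu)}$. For $\nu\ge1$, we have $r\to1$ and $w_\pm\sim\frac{|\delta|}2\mathrm{Im}\,r$, which we evaluate with Eq. (7). The result is

$$w_\pm(t)\sim\begin{cases}s=\dfrac{|\delta|\cos(\pi\nu/2)}{\sqrt{\delta^2\cos^2(\pi\nu/2)+\sin^2(\pi\nu/2)}},&\nu<1,\\[3mm]\dfrac{\pi|\delta|}{2\log(1/u)},&\nu=1,\\[3mm]\dfrac{\pi|\delta|\,u^{\nu-1}}{2\Gamma(\nu)\,\mathrm{Li}_\nu(1)},&\nu>1.\end{cases}\tag{9}$$

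The number $s\in(0,1)$ is $|\sin\xi_0|$ in the notation of Ref. [11].

### 3.2 Entanglement spectrum

We identify square-summable sequences with power series $p(z)$ and define the positive Hankel operator $H_w$ by

$$\langle p,H_wp\rangle=\frac1\pi\int|p(t)|^2w(t)\,dt.$$

Let $p$ be a polynomial of degree less than $N$, and let $\tilde p(z)=z^{N-1}p(1/z)$. By Eq. (8), the Fourier coefficients of $gp$ to the left and to the right of $\{0,\dots,N-1\}$ are $-H_{w_-}p$ and $H_{w_+}\tilde p$. Since $|g|=1$,

$$1-T^\dagger T=M^\dagger M,\qquad Mp=(H_{w_-}p,\ H_{w_+}\tilde p).\tag{10}$$

The singular values of $M$ are therefore $1/\cosh(\varepsilon_j/2)$.

We count them in the appendices. The first two estimates below hold for every $\eta>0$, all $L\ge4$ and all $\varepsilon\ge0$.

For $\nu\le1$, we find

$$|\mathcal N_L(\varepsilon)-\mathcal W_L(\varepsilon)|\le\eta\,\ell_\varepsilon+C_\eta(1+\varepsilon)\log(2+\varepsilon+\ell_\varepsilon),\tag{11}$$

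where

$$\mathcal W_L(\varepsilon)=\frac2{\pi^2}\int_0^\Lambda\mathrm{arccosh}_+\!\left(\bar w(x)\cosh\frac\varepsilon2\right)dx.$$

If $\nu<1$, then $\bar w=s$ and $\ell_\varepsilon=\Lambda$. If $\nu=1$, then $\bar w(x)=\frac{\pi|\delta|}{2(1+x)}$ and $\ell_\varepsilon=\min(\Lambda,e^{\varepsilon/2})$.

For $\nu>1$, there is a real constant $b=b(\nu,\delta)$ such that

$$\left|\mathcal N_L(\varepsilon)-\frac{\varepsilon^2}{4\pi^2\gamma}-b\,\varepsilon\right|\le\eta\,\varepsilon+C_\eta\left[1+(\varepsilon-2\gamma\Lambda)_+^2\right].\tag{12}$$

For every $\nu>0$ and $1\le\varepsilon\le cL$, we also have

$$\mathcal N_L(\varepsilon)\ge\frac\varepsilon{\pi^2}\log\frac L\varepsilon-C(\varepsilon+\Lambda^2).\tag{13}$$

## 4 Symmetry-resolved entanglement entropy

In this section, we first express the entropy of a sector through the levels near its Fermi energy. We then insert the estimates of Section 3.2.

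### 4.1 Charged moments at imaginary flux

For a non-decreasing function $d(t)$ that takes both signs, we define

$$\Psi_n[d](h)=n\int_{\mathbb R}d(t)\left[\frac1{1+e^{nt-h}}-\mathbf 1_{t<0}\right]dt,$$

$$I_n[d]=\min_{h\in\mathbb R}\Psi_n[d](h),\qquad \mathfrak s_n[d]=\frac{I_n[d]-nI_1[d]}{1-n}.\tag{14}$$

The derivative $\Psi_n'$ is an average of $d$ around $t=h/n$ with a positive kernel. It changes sign and $\Psi_n''>0$, so the minimum is unique and depends smoothly on $n$. A translation of $d$ changes $I_n$ by a multiple of $n$ and leaves $\mathfrak s_n$ invariant.

Let us choose a reference energy $\mu$ and set $D_L(t)=\mathcal N_L(\mu+t)-k$. Suppose that, for a scale $\ell\to\infty$ and some $a<\min(n,1)$,

$$D_L(t)/\ell\to d(t)\ \text{ pointwise},\qquad |D_L(t)|\le C\ell\,e^{a|t|},\tag{15}$$

where $d$ takes both signs. We claim that

$$S_k^{(n)}/\ell\to\mathfrak s_n[d].\tag{16}$$

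To prove it, we take $i\alpha=h+n\mu$ in Eq. (2). There are $N+\mathcal N_L(E)$ levels below a generic energy $E$, so an integration by parts gives

$$\log\sum_{k'}\mathcal Z_{k'}^{(n)}e^{(h+n\mu)(k'-k)}=n\,\Omega+\Psi_n[D_L](h),$$

with $\Omega$ independent of $n$ and $h$. Once normalised, the terms of this sum give the distribution of $N+k'$ as a sum of independent Bernoulli variables. Its mean is $q+\Psi_n'$ and its variance is $\Psi_n''$.

By dominated convergence, $\Psi_n[D_L]/\ell$ converges locally uniformly to $\Psi_n[d]$, together with its derivatives. The minimisers converge as well, by convexity. At the minimiser, the mean is the integer $q$ and the variance is $v=O(\ell)$.

We now use Darroch's theorem [18]: if a sum of independent Bernoulli variables has an integer mean, that integer is a most probable value. By Chebyshev's inequality, its probability is at least $\frac34(1+4\sqrt v)^{-1}$. Consequently,

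$$\log\mathcal Z_k^{(n)}=n\,\Omega+\ell\,I_n[d]+o(\ell).$$

The term $n\Omega$ cancels in Eq. (1), which proves Eq. (16) for $n\ne1$. The case $n=1$ follows because Rényi entropies are monotonic in $n$ and $\mathfrak s_n[d]$ is continuous.

The basic example is a constant density of levels. For $d(t)=t/\pi^2$, we have $\Psi_n=h^2/(2\pi^2n)+1/(6n)$, and hence

$$\mathfrak s_n[t/\pi^2]=\frac{n+1}{6n}.\tag{17}$$

### 4.2 Fast decay

Let $\nu>1$ and $1\ll k\le\gamma\Lambda^2/\pi^2$. We set $\ell=\pi\sqrt{k/\gamma}$ and define $\mu>0$ by $\mu^2/(4\pi^2\gamma)+b\mu=k$. Then

$$\mu=2\gamma\ell+O(1)\le2\gamma\Lambda+O(1).$$

As $\eta$ is arbitrary, Eq. (12) gives $D_L(t)=\ell t/\pi^2+o(\ell)$ at fixed $t$. It also gives $|D_L(t)|\le C\ell(1+t^2)$ for $t\ge-\mu$. For $t<-\mu$, we have $|D_L(t)|=k+\mathcal N_L(|t|-\mu)\le Ct^2$. Thus Eq. (15) holds, and Eq. (17) yields

$$\boxed{S_k^{(n)}\sim\frac{n+1}{6n}\,\pi\sqrt{\frac k{\nu-1}},\qquad 1\ll k\le\frac{\nu-1}{\pi^2}\log^2L.}\tag{18}$$

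The total entropies are bounded in this regime, since $\mathcal N_L(\varepsilon)\le C(1+\varepsilon^2)$ uniformly in $L$. The resolved entropies are unbounded, and their growth does not depend on the dimerisation. At the upper end of the range, Eq. (18) equals $\frac{n+1}{6n}\log L$, the entropy of a critical chain with $c=1$.

This is compatible with the area law because these sectors are rare. The largest eigenvalue of $\rho_A$ in sector $k$ is $\exp(-F_L(1,0)-\sum_{j\le k}\varepsilon_j)$, and $p_q$ is larger by the factor $\exp S_k^{(\infty)}=e^{O(\sqrt k)}$. Eq. (12) gives $\varepsilon_j\sim2\pi\sqrt{\gamma j}$, so

$$\log p_q\sim-\frac{4\pi}3\sqrt{\nu-1}\;k^{3/2}.$$

### 4.3 Slow and marginal decay

Let $\nu\le1$, and extend $\mathcal W_L$ to negative arguments as an odd function. Since $\mathrm{arccosh}_+y=(\log y)_++O(1)$, we have

$$|\mathcal W_L(\mu+t)-\mathcal W_L(\mu)|\le C\Lambda(1+|t|).$$

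If $\mu\ll\Lambda/\log\Lambda$, the error in Eq. (11) at $\varepsilon=|\mu+t|$ is $o(\Lambda)$ for fixed $t$, and at most $C\Lambda(1+t^2)$ in general. The bound in Eq. (15) then holds with $\ell=\Lambda$ whenever $\mathcal W_L(\mu)=k+O(\Lambda)$.

Consider first $k/\Lambda\to\kappa\in(0,\infty)$. We take $\mu=0$ if $\nu<1$, and $\mu=2\log\frac{4\Lambda}{\pi|\delta|}$ if $\nu=1$. Then $\mathcal N_L(\mu+t)/\Lambda$ tends to

$$\varrho(t)=\begin{cases}\dfrac2{\pi^2}\,\mathrm{sgn}(t)\,\mathrm{arccosh}_+\!\big(s\cosh(t/2)\big),&\nu<1,\\[3mm]\dfrac2{\pi^2}\displaystyle\int_0^1\mathrm{arccosh}_+\!\big(e^{t/2}/y\big)\,dy,&\nu=1.\end{cases}\tag{19}$$

The first line has the form known for a defect with transmission amplitude $s$ [19, 12]. From Eq. (16), we obtain

$$\boxed{\frac{S_k^{(n)}}{\log L}\to\Sigma_n(\kappa):=\mathfrak s_n[\varrho-\kappa].}\tag{20}$$

Next, let $\Lambda\ll k\ll\Lambda^2/\log\Lambda$ and solve $\mathcal W_L(\mu)=k$. This gives $\mu=\pi^2k/\Lambda+O(\log\Lambda)$, so $\mu\ll\Lambda/\log\Lambda$. The condition $k\gg\Lambda$ forces $\bar w(\Lambda)e^{\mu/2}\to\infty$. A shift of $\mu$ by $t$ therefore changes the integrand of $\mathcal W_L$ by $t/2+o(1)$, uniformly in $x$. Hence $d(t)=t/\pi^2$ and

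$$\boxed{S_k^{(n)}\sim\frac{n+1}{6n}\log L,\qquad \log L\ll k\ll\frac{\log^2L}{\log\log L}.}\tag{21}$$

Finally, let $\nu=1$ and $1\ll k\ll\Lambda$. Using $\int_0^1\mathrm{arccosh}(1/y)\,dy=\pi/2$ in Eq. (11), we get

$$\mathcal N_L(\varepsilon)\sim\frac{|\delta|}4e^{\varepsilon/2},\qquad 1\ll e^{\varepsilon/2}\ll\Lambda,$$

and $\mathcal N_L(\varepsilon)\le Ce^{\varepsilon/2}$ for all $\varepsilon\ge0$. Eq. (15) then holds with $\mu=2\log(4k/|\delta|)$, $\ell=k$, $d(t)=e^{t/2}-1$ and $a=1/2$. For $n>1/2$, the integral in Eq. (14) is elementary:

$$\Psi_n=\frac{\pi e^{h/2n}}{\sin(\pi/2n)}-2n-h,\qquad I_n=-2n\log\left(\frac{2n}\pi\sin\frac\pi{2n}\right).$$

We conclude that

$$\boxed{S_k^{(n)}\sim\frac{2n}{n-1}\log\left(n\sin\frac\pi{2n}\right)k.}\tag{22}$$

In particular, the von Neumann entropy is asymptotic to $2k$.

### 4.4 Symmetry resolution near half filling via Fourier transform

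For $\nu<1$ and $k\le C\Lambda$, we can go beyond the leading order. We have $F_L(n,h)=\Psi_n[\mathcal N_L](h)$. By Eq. (11), $F_L/\Lambda$ converges to $\phi(n,h)=\Psi_n[\varrho](h)$, uniformly in a complex neighbourhood of any compact set of real $(n,h)$ with $n>0$.

For real $\kappa$ in a compact set, let $h_L$ solve $\partial_hF_L=\kappa\Lambda$. When $\kappa=k/\Lambda$, we shift the contour in the Fourier transform of Eq. (2) and find

$$\mathcal Z_k^{(n)}=e^{F_L(n,h_L)-kh_L-nF_L(1,0)}P_L,\qquad P_L=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}\,e^{F_L(n,h_L+i\alpha)-F_L(n,h_L)-i\alpha\kappa\Lambda}.$$

We split this integral at a small fixed $\alpha_0$. For $|\alpha|\le\alpha_0$, the exponent is $-\Lambda\alpha^2$ times an analytic function of $(n,\kappa,\alpha)$ that converges uniformly and has real part bounded below by a positive constant. For $|\alpha|>\alpha_0$, the integrand is a phase times a product of factors $1-p+pe^{i\alpha}$, one for each mode occupation $p$. Each has modulus at most $e^{-p(1-p)(1-\cos\alpha)}$, and $\sum p(1-p)=\partial_h^2F_L\ge c\Lambda$. This part is exponentially small in $\Lambda$. So are its derivatives in $n$ and $\kappa$, since each derivative affects one factor at a time and costs $O(\Lambda)$.

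After rescaling $\alpha$ by $\sqrt\Lambda$, dominated convergence shows that $\sqrt\Lambda P_L$ tends to $(2\pi\partial_h^2\phi)^{-1/2}$, evaluated at the limiting saddle, together with all derivatives in $n$ and $\kappa$. Thus, for every $n>0$,

$$S_k^{(n)}=\Lambda\,\Sigma_{n,L}(\kappa)-\tfrac12\log\Lambda+\tau_{n,L}(\kappa),$$

where $\Sigma_{n,L}(\kappa)=\mathfrak s_n[\mathcal N_L/\Lambda-\kappa]$ and $\tau_{n,L}$ are even and converge with their derivatives. Moreover, $\Lambda\Sigma_{n,L}(0)=S_A^{(n)}$ exactly. Taylor's formula now gives, uniformly for $1\le k\le C\Lambda$,

$$\begin{aligned}S_0^{(n)}&=S_A^{(n)}-\tfrac12\log\Lambda+\Upsilon_n'+o(1),\\ S_k^{(n)}-S_0^{(n)}&=\Lambda\left[\Sigma_n(k/\Lambda)-\Sigma_n(0)\right]+o(k^2/\Lambda).\end{aligned}\tag{23}$$

Here $\Sigma_n(\kappa)=\Sigma_n(0)+\Upsilon_n\kappa^2+O(\kappa^4)$. The coefficients are those of Eq. (4), with

$$v_n=\partial_h^2\phi(n,0)=\int_0^\infty\varrho(y/n)\,\frac{\sinh(y/2)}{2\cosh^3(y/2)}\,dy.$$

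This establishes each term of Eq. (3), in the sense of Eq. (23). The quadratic law holds for $k\ll\Lambda$, and at $k$ of order $\Lambda$ it must be replaced by $\Sigma_n$.

We can also fix the sign of $\Upsilon_n$. Wherever $\varrho(t)>0$,

$$\pi^2\varrho'(t)=\sqrt{1+\frac{1-s^2}{s^2\cosh^2(t/2)-1}}>1>\frac{\pi^2\varrho(t)}t.\tag{24}$$

The derivative of $n\varrho(y/n)$ with respect to $n$ is $\varrho(t)-t\varrho'(t)$ at $t=y/n$. Hence $\partial_n(nv_n)<0$, and Eq. (4) gives $\Upsilon_n>0$ for all $n>0$. The half-filled sector is therefore a local minimum of the entropy.

The function $\Sigma_1$ is not monotonic. It can be written as $\int\varrho'(t)\,\mathsf s(t-h)\,dt$, where $\mathsf s(y)$ is the entropy of one fermionic mode of energy $y$, and $h\to\infty$ as $\kappa\to\infty$. The function $\mathsf s$ has integral $\pi^2/3$ and is comparable to $(1+|y|)e^{-|y|}$. By Eq. (24), $\varrho'-\pi^{-2}$ is integrable and exceeds $ce^{-|t|}$ outside a bounded interval. Thus $\Sigma_1\to1/3$, and

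$$\Sigma_1-\tfrac13\ge(ch^2-Ch)e^{-h}>0$$

for large $h$. On the other hand, $\varrho(t)<t/\pi^2$ for $t>0$ implies $\Sigma_1(0)<1/3$. The effective central charge $3\Sigma_1(\kappa)$ starts below one, exceeds one, and tends to one from above.

### 4.5 Larger charges

Beyond these ranges, we obtain a lower bound for every $\nu>0$. Let $\Lambda^2\ll K\ll L$ and $\ell=\log(L/K)$. Eq. (13) implies $\varepsilon_K\le(1+o(1))\pi^2K/\ell$.

We choose an integer $m$ with $\ell\ll m\ll K$ and consider $m\le k\le K-m$. Each partition $\lambda$ that fits in an $m\times m$ box labels a state of sector $k$: starting from the lowest state, we raise the $i$-th highest particle by $\lambda_i$ levels. Its excitation energy $E_\lambda(k)$ is a sum of $|\lambda|$ level spacings. The average over $k$ of each spacing telescopes, and it is at most $\Delta=(1+o(1))\pi^2/\ell$.

Now $S_k^{(n)}\ge S_k^{(\infty)}\ge\log\sum_\lambda e^{-E_\lambda(k)}$, and the last expression is convex in the energies. By Jensen's inequality, its average is at least

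$$\log\sum_\lambda e^{-\Delta|\lambda|}=\sum_{j=1}^m\log\frac{1-e^{-(m+j)\Delta}}{1-e^{-j\Delta}}\sim\frac{\pi^2}{6\Delta}.$$

Therefore, for all $n>0$,

$$\frac1K\sum_{k=1}^KS_k^{(n)}\ge\left(\frac16-o(1)\right)\log\frac LK.\tag{25}$$

Logarithmic entanglement thus persists, on average, up to charges $K=L^a$ with any $0<a<1$.

## 5 Conclusions

We have determined the symmetry-resolved entropies of the long-range SSH chain in sectors whose charge deviation grows with the interval. For $\nu<1$, the correction found in Ref. [11] is the first Taylor term of a scaling function that changes the leading coefficient of $\log L$. For $\nu=1$ and $\nu>1$, the entropy grows respectively as $k$ and $\sqrt k$. For every finite $\nu>0$, a measurement of $Q_A$ has rare outcomes that leave this gapped ground state with the leading entanglement of a $c=1$ critical chain.

Our sharp asymptotics stop at $k$ of order $\log^2L$ for $\nu>1$, and slightly earlier for $\nu\le1$. We expect $S_k^{(n)}\sim\frac{n+1}{6n}\log(L/k)$ for all larger $k\ll L$, but there we have proved only the averaged bound (25). It would also be interesting to know whether Eq. (18) survives interactions.

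## Appendix A. Decoupling of the two endpoints

Let $\mathsf N(\sigma;X)$ be the number of singular values of $X$ larger than $\sigma$. By Eq. (10), $\mathcal N_L(\varepsilon)=\mathsf N(\sigma;M)$ with $\sigma=1/\cosh(\varepsilon/2)$. We repeatedly use the Ky Fan inequality

$$\mathsf N(\sigma+\sigma';X+Y)\le\mathsf N(\sigma;X)+\mathsf N(\sigma';Y),$$

together with two properties of $H_w$.

The first goes back to Widom [15]. The non-zero spectrum of $H_w$ is that of the kernel $\sqrt{w(t)w(t')}/[\pi(1-tt')]$. In the variable

$$x=\log\zeta(t),\qquad \zeta(z)=\frac{1+z}{1-z}\,\frac{1-t_0}{1+t_0},$$

this kernel becomes

$$\frac{\sqrt{w(x)w(x')}}{2\pi\cosh\frac{x-x'}2},\qquad x,x'>0.\tag{A.1}$$

Its convolution part has Fourier transform $1/\cosh\pi\xi$. In particular, $\|H_w\|\le\sup w$.

The second is a comparison principle. Let $B$ be a finite Blaschke product with real zeros. Then $H_{B^2w}$ is the compression of $H_w$ to the multiples of $B$, a subspace of codimension $\deg B$. Hence

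$$B^2w\le\hat w\quad\Longrightarrow\quad\mathsf N(\sigma;H_w)\le\mathsf N(\sigma;H_{\hat w})+\deg B.\tag{A.2}$$

Suppose that $w/\hat w\to1$ as $t\to1$. Suppose also that both weights are positive and continuous, apart from singularities at $t_0$ and $0$ that are bounded above and below by powers. For $B$ with zeros of high order at these two points, we have $B^2w\le(1+\eta)\hat w$, and the same with the weights exchanged. We may thus replace $w$ by $\hat w$, at the cost of a factor $1\pm\eta$ in $\sigma$ and a constant $C_\eta$ in the count. The same constant works if both weights are truncated at the same point.

We now take $1\le R\le cN$, with $c$ small, and split $w_\pm=w_\pm'+w_\pm''$. Here $w_\pm''$ is the part supported on $t>1-R/N$. By Eq. (9), $w_\pm''\le C(R/N)^\gamma$.

Suppose that $p$ has degree less than $N$ and vanishes to order $j=\lceil e^2R\rceil$ at $z=1$. On the support of $w_\pm''$, Taylor's formula gives

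$$|p(t)|\le\sqrt N\,\frac{R^j}{j!}\|p\|\le\sqrt N\,e^{-j}\|p\|,$$

and the same holds for $\tilde p$. Therefore,

$$\|H_{w''}p\|^2\le\|H_{w''}\|\langle p,H_{w''}p\rangle\le C(R/N)^{2\gamma}R\,e^{-2j}\|p\|^2.$$

Up to an operator of rank $j$, the contribution of $w_\pm''$ to $M$ has norm $O(N^{-\gamma}e^{-R})$.

Next, let $P$ project onto the first $m=\lfloor N/2\rfloor$ coefficients, and fix $t_1\in(|t_0|,1)$. The Cauchy-Schwarz inequality gives

$$\|H_{w'}(1-P)\|\le\|H_{|t|^mw'}\|\le Ct_1^m+C\sup_{u\ge R/N}u^\gamma e^{-mu}\le CN^{-\gamma}e^{-R/4}.$$

Since $Pp$ and $P\tilde p$ involve disjoint coefficients of $p$, the two endpoints decouple. With $H'=H_{w_-'}\oplus H_{w_+'}$ and the choice

$$R=C_\eta+2(\varepsilon-2\gamma\Lambda)_+,$$

the norm errors add up to at most $\eta\sigma$. We arrive at

$$\mathsf N\big((1+\eta)\sigma;H'\big)-CR\le\mathcal N_L(\varepsilon)\le\mathsf N\big((1-\eta)\sigma;H'\big)+CR.\tag{A.3}$$

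If this $R$ exceeds $cN$, then $\mathcal N_L\le N\le CR$ and $\Lambda\le\log(CR)$. Eqs. (11) and (12) then hold trivially, because their error terms dominate. We assume $R\le cN$ from now on.

## Appendix B. Level counting for slow and marginal decay

The function $1/(1+y)$ is approximated on $[0,1]$, within $3^{-m}$, by its Taylor polynomial of degree $m-1$ at $y=1/2$. For $a\ge0$, consider the kernel

$$\frac1{2\cosh\frac{x+x'+a}2}=\frac{e^{-(x+x'+a)/2}}{1+e^{-x-x'-a}},\qquad x,x'>0.$$

It follows that this kernel is within $3^{-m}e^{-a/2}$, in operator norm, of a combination of the $m$ rank-one kernels $e^{-(i+1/2)(x+x')}$, $0\le i<m$.

For bounded weights, this allows two operations on the kernel (A.1). Each changes it by an operator of norm at most $\epsilon$ plus one of rank at most $C_\eta\log(2/\epsilon)$. First, we may remove the coupling across any given point. Second, on an interval of length $\lambda\ge\eta$, we may make the convolution kernel periodic, by summing the approximation over $a=0,\lambda,2\lambda,\dots$

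With a constant weight $w_0$, the periodic operator has eigenvalues $w_0/\cosh(2\pi^2j/\lambda)$, $j\in\mathbb Z$. The number of them above $\sigma$ is

$$\frac\lambda{\pi^2}\,\mathrm{arccosh}_+(w_0/\sigma)+O(1).\tag{B.1}$$

For $\nu\le1$, Eqs. (9) and (A.2) allow us to replace $w_\pm'$ by $\bar w(x)$ on $0<x<\Lambda-\log R+O(1)$. If $\nu<1$, this weight is constant and Eq. (B.1) applies directly.

If $\nu=1$, we discard the region where $\bar w<\eta\sigma$, whose Hankel operator has norm at most $\eta\sigma$. We cut the rest into at most $C_\eta\log(2+\ell_\varepsilon)$ intervals of length at least $\eta$, on each of which $\bar w$ varies by a factor $1+O(\eta)$. On each interval, we bound $\bar w$ above and below by constants. Since $\ell_\varepsilon\le e^{\varepsilon/2}$, a rank $C_\eta(1+\varepsilon)$ per interval keeps the total norm error below $\eta\sigma$.

Summing Eq. (B.1) over the intervals and the two endpoints gives $\mathcal W_L$, with two further errors. The factors $1+O(\eta)$ change the integrand by $O(\sqrt\eta)$ on a set of length $O(\ell_\varepsilon)$. Moving the upper limit to $\Lambda$ costs $C(1+\varepsilon)(1+\log R)$. After renaming $\eta$, Eq. (A.3) becomes Eq. (11).

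For arbitrary $\nu$, we have $w_\pm'\ge cL^{-\nu}$ on an $x$-interval of length $\log(L/\varepsilon)-O(1)$. Applying Eqs. (B.1) and (A.3) to this smaller weight, with $\eta=1/2$, proves Eq. (13).

## Appendix C. Level counting for fast decay

We need to count the eigenvalues of $H_w$ above $e^{-y}$ with an error $o(y)$. To this end, we build a meromorphic approximation to a model symbol, whose error has almost constant modulus. This is the near-circularity principle of Adamjan-Arov-Krein theory [20, 21]. We write $\Gamma_\varphi p$ for the negative-frequency part of $\varphi p$ and use three standard facts [22]:

- $\|\Gamma_\varphi\|\le\sup|\varphi|$.
- $\Gamma_\varphi$ has rank $J$ if $\varphi$ is meromorphic in the disc, with $J$ poles, and bounded near the circle.
- If $\varphi$ is continuous and non-zero on the circle, with winding number $-m<0$, then $\Gamma_\varphi p=\varphi p$ on a subspace of dimension $m$.

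**The model.** We put $\zeta=\cosh X$. The disc slit along $[t_0,1)$ becomes the strip $0<\mathrm{Im}\,X<\pi/2$. The two sides of the slit are $X>0$ and $X<0$. The circle is $X=a+i\pi/2$, and its positive orientation corresponds to decreasing $a$. We define

$$W=e^yW_0,\qquad W_0(X)=\frac{\tanh(X/2)}{(2\cosh(X/2))^{2\gamma}}.$$

On the slit, $W_0\sim(2\zeta)^{-\gamma}$ as $t\to1$. On the circle, $|W|=e^y(2\cosh a)^{-\gamma}$. As $W$ is odd, the symbol $iW$ jumps by $2iW$ across the slit. By Cauchy's theorem, $\Gamma_{iW}$ has the matrix of $-H_W$.

We also introduce

$$\psi(X)=\frac1\pi\int_{\mathbb R}\tanh(X-a)\,U(a)\,da,\qquad U(a)=\frac12\log\left(1+\frac{2e^y}{(2\cosh a)^\gamma}\right).$$

This function is odd and increasing on the real axis. It has positive imaginary part in the strip, and $\mathrm{Im}\,\psi=U$ on the circle. We select the values $y=y_J$ for which $\psi(+\infty)=\pi(J+\frac12)$, with $J$ an integer. Then

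$$J+\frac12=\frac1{\pi^2}\int_{\mathbb R}U\,da=\frac{(y_J+\log2)^2}{2\pi^2\gamma}+O(1),\tag{C.1}$$

so $y_{J+1}-y_J\to0$.

**Upper bound.** The function $W\cot\psi$ is even in $X$, and hence meromorphic in the whole disc. It has $J$ simple poles, at $\psi=\pi,\dots,J\pi$, and is bounded near the circle. Consider

$$\mathsf e=W(\cot\psi+i)=\frac{-2iWe^{2i\psi}}{1-e^{2i\psi}}.$$

The operators $\Gamma_{\mathsf e}$ and $\Gamma_{iW}$ differ by rank $J$. On the circle, $2|W|e^{-2U}=1-e^{-2U}$, and so

$$\tanh U\le|\mathsf e|\le1.\tag{C.2}$$

It follows that $\mathsf N(1;H_W)\le J$.

**Lower bound.** Let $a_*=y/\gamma$. By Eq. (C.2), there is a $v_0$ independent of $J$ such that $|\mathsf e|\ge1-\eta$ for $|a|\le a_*-v_0$. To treat the rest of the circle, we use

$$\mathrm{Re}\,\psi(a+i\pi/2)-\psi(+\infty)=\frac1\pi\,\mathrm{p.v.}\!\int[\coth(a-a')-1]\,U(a')\,da'.$$

As $J\to\infty$, $U(a_*+v)$ converges to $\frac12\log(1+2e^{-\gamma v})$, together with its derivative, and is bounded by this limit. The kernel decays exponentially on the side where the limit grows. Hence $\psi-\psi(+\infty)$ and $\mathsf e$, evaluated at $a=a_*+v$, converge uniformly for $v\ge-v_0$ to continuous functions that vanish at infinity. Negative $a$ are covered by $\mathsf e(-a)=\overline{\mathsf e(a)}$.

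We define $\hat{\mathsf e}$ to equal $\mathsf e$ for $|a|\le a_*-v_0$ and $1$ for $|a|\ge a_*-v_0+1$. In between, we interpolate its logarithm linearly, starting from the principal value. This symbol has three properties.

1. It is continuous and $|\hat{\mathsf e}|\ge1-\eta$.
2. Its winding number is $-2J+O_\eta(1)$. Indeed, $\arg\mathsf e=2\,\mathrm{Re}\,\psi+O(1)$, and $\mathrm{Re}\,\psi=\pm\pi J+O_\eta(1)$ at $a=\pm(a_*-v_0)$.
3. As functions of $e^{-a_*}\zeta$, the differences $\mathsf e-\hat{\mathsf e}$ form a precompact family of continuous functions on the compactified imaginary axis. Each is therefore within $\eta$ of a rational function of degree at most $C_\eta$.

By the first two properties, $\|\Gamma_{\hat{\mathsf e}}p\|\ge(1-\eta)\|p\|$ on a subspace of dimension at least $2J-C_\eta$. By the third, $\Gamma_{\hat{\mathsf e}}-\Gamma_{iW}$ is an operator of rank at most $J+C_\eta$ plus one of norm at most $\eta$. Thus

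$$\mathsf N(1-3\eta;H_W)\ge J-C_\eta.$$

**Return to the chain.** We combine the two bounds with Eq. (C.1) and the comparison principle (A.2), and let $\eta\to0$. For a weight $w\sim c_wW_0$ of the type considered there, we obtain

$$\mathsf N(e^{-y};H_w)=\frac{(y+\log2c_w)^2}{2\pi^2\gamma}+o(y).\tag{C.3}$$

By Eq. (9), this applies to $w_\pm$.

It remains to restore the truncation in Eq. (A.3). After a translation in $x$, the weight $w_\pm''$ is at most $C(R/N)^\gamma e^{-\gamma x}$ on $x>0$. Applying Eq. (C.3) to $e^{-\gamma x}$ gives

$$\mathsf N(\eta\sigma;H_{w_\pm''})\le C\left[1+\left(\log\frac{(R/N)^\gamma}{\eta\sigma}\right)_+\right]^2\le C_\eta R^2.$$

We may therefore replace $H'$ by $H_{w_-}\oplus H_{w_+}$ in Eq. (A.3), at the cost of $C_\eta R^2$ in the count and a further factor $1+O(\eta)$ in $\sigma$. Finally, $y=\log\cosh(\varepsilon/2)=\varepsilon/2-\log2+o(1)$. Adding Eq. (C.3) for the two endpoints and renaming $\eta$ proves Eq. (12).
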